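\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\A{\mathcal A}
\newcommand\OO{\mathcal O}
\newcommand\J{\mathcal J}
\newcommand\NN{\mathcal N}
\newcommand\DD{\mathcal D}
\newcommand\ep\varepsilon
\newcommand\ph\varphi
\newcommand\la\lambda
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[SOS certificates of linear degree]
{SOS certificates of linear degree for nonnegative polynomials and for polynomial optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real algebraic geometry; positive polynomials; sums of squares; semidefinite programming; degree bounds; multiplier ideals.}
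\subjclass[2020]{14P10, 13J30, 90C22, 90C23, 14F18}

\begin{abstract}
We show that a real polynomial $f$ of degree $d$ is nonnegative on $\R^n$ if and only if, for every $\ep>0$, the polynomial $f+\ep$ is a sum of two squares modulo $n$ explicit twisted derivatives of $f$, by an identity of degree at most $2nd$. The degree depends neither on $\ep$ nor on the coefficients. Nothing is assumed about the zeros of $f$, its critical points or its behaviour at infinity. There is also an exact identity without $\ep$, and there are versions for $[-1,1]^n$ and for basic open semi-algebraic sets.

We then show that every polynomial optimization problem with $s$ inequality constraints, one of them a ball constraint, has the same value as one explicit sum of squares program of degree at most $16(n+s)d$. The program contains a generic auxiliary vector, but the problem is arbitrary: no constraint qualification or optimality condition is needed.

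Finally, we show that the bound $2nd$ is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

A representation by \textit{sums of squares} (s.o.s.) proves a polynomial inequality, and once its degree is fixed it can be searched for by \textit{semidefinite programming} (SDP). The cost of the search is governed by that degree. One would therefore like to have certificates which exist for \textit{all} valid inequalities, in a degree which is small and known in advance.

Lasserre and Netzer \cite{ln} considered the perturbation
\[
\Theta_r:=1+\sum_{i=1}^nX_i^{2r}.
\]
They proved that if $f$ is nonnegative on $[-1,1]^n$ and $\ep>0$, then $f+\ep\Theta_r$ is s.o.s.\ for large $r$. They also proved that $r$ can be bounded in terms of $n$, the degree $d$ of $f$, the size of its coefficients, and $\ep$. The last two parameters cannot be dropped, since the s.o.s.\ of bounded degree form a closed cone. Artin's representation with denominators does have a degree bound in $n$ and $d$ alone, but the bound of \cite{lpr} is a tower of five exponentials.

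\textit{Contribution.} We obtain certificates whose degree is \textit{linear} in $n$ and in $d$, by allowing multiples of a few critical point equations. There are three results.

(i) Let $n,d\geq2$, let $\la_i$ be $d$ plus the square root of the $i$-th prime, and put
\[
\DD_if:=(1+X_i^2)\frac{\partial f}{\partial X_i}-\la_iX_if,\qquad i=1,\ldots,n.
\]
A polynomial $f$ of degree $d$ is nonnegative on $\R^n$ if and only if for every $\ep>0$ there is an identity
\begin{equation}\label{intro}
f+\ep=p_1^2+p_2^2+\sum_{i=1}^nq_i\,\DD_if
\end{equation}
in which all terms have degree at most $2nd$. So modulo the $\DD_if$, the approximation of \cite{ln} holds with $r=nd$, whatever $\ep$ and the coefficients are. One can also dispense with $\ep$: an odd power of $f$ is a single square modulo the $\DD_if$, again in degree $2nd$. Similar statements hold on $[-1,1]^n$, and on any set defined by strict inequalities, bounded or not.

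(ii) Consider the problem of minimizing $f$ subject to $g_1\geq0,\ldots,g_s\geq0$, where all degrees are at most $d$ and $g_1\geq0$ defines a ball. We write down \textit{one} s.o.s.\ program, of degree at most $16(n+s)d$, whose optimal value is \textit{exactly} the minimum. The feasible set may be singular or have empty interior, and the minimizers may be degenerate or infinite in number. The idea is to perturb the problem and to treat the size of the perturbation as one more variable. The direction of the perturbation is a vector which has to avoid a proper algebraic subset, so a random choice works with probability one.

(iii) The squares in \eqref{intro} have to involve polynomials of degree at least $(n+1)d/16$ for suitable $f$, even if arbitrarily many squares are allowed.

The equations that we use depend on $f$. Hence our results do not bound the degrees in Hilbert's 17th problem. Nor do we bound the size of the coefficients in the certificates.

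\textit{Link with related results.} For certificates without critical point equations, the dependence of the degree on $\ep$ is now well studied; see \cite{bgh} for optimal rates and \cite{kms} for high degree perturbations. The moment-s.o.s.\ hierarchy is exact at some finite order under the classical optimality conditions \cite{nie14}. The explicit bound for this order in \cite{huang} involves the coefficients and several condition numbers.

Sums of squares modulo the gradient ideal were introduced by Nie, Demmel and Sturmfels \cite{nds}, who assume that the infimum is attained. Schweighofer \cite{schw} and H\`a and Pham \cite{hp} treat infima that are not attained, and Nie \cite{nie13} treats nonsingular constraints. These papers give no degree bounds. The result closest to ours is due to Hua and Qu \cite{hq}. They obtain a bound linear in $nd$ when the equations have finitely many complex solutions, none at infinity, and the minimizers are nonsingular solutions. For gradient ideals this covers generic $f$. Jibetean and Laurent \cite{jl}, following \cite{hj}, force finiteness by adding $\ep\sum_iX_i^{2r}$ to $f$, and reach the infimum in the limit $\ep\to0$. Certificates with rational coefficients built from critical points are studied in \cite{msv,bktz}. Symbolic algorithms of singly exponential complexity, based on deformed critical point systems, are classical \cite{bpr}, and our perturbation in (ii) is of the same kind.

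Our tools come from complex geometry. The equations $\DD_if=0$ are likelihood equations, and the use of residues along a boundary divisor in Lemma \ref{loj} is borrowed from that subject \cite{chks,huh}. Degrees are controlled by Nadel vanishing and the Skoda complex, as in the effective Nullstellensatz of Ein and Lazarsfeld \cite{el}. For (ii) we also use Skoda's integrability estimate for Jacobians \cite{skoda} and the trace formula for Bezoutians \cite{ss}. That the genus governs s.o.s.\ multipliers on a curve was shown by Blekherman, Smith and Velasco \cite{bsv}. The lower bound (iii) rests on \cite{gri,lau}; a passage from the discrete cube to globally nonnegative polynomials also appears in \cite{bgp}.

Notation and the quoted theorems are collected in \S\ref{notation}. The results (i), (ii) and (iii) are proved in \S\ref{main1}, \S\ref{main2} and \S\ref{main3}. Three technical lemmas are proved in the Appendix, \S\ref{appendix}.

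\section{Notations and definitions}\label{notation}

Write $\R[X]=\R[X_1,\ldots,X_n]$, and $\partial_i$ for the $i$-th partial derivative. The space of real polynomials of degree at most $t$, in the variables under consideration, is $\A_t$. For a tuple $P=(P_1,\ldots,P_m)$ of real polynomials put
\[
I_t(P):=\Big\{\sum_iq_iP_i\ \Big|\ q_i\text{ real polynomials},\ \deg(q_iP_i)\leq t\Big\}.
\]
For $S=\{g_1,\ldots,g_s\}\subset\R[X]$, let $K_S\subset\R^n$ be the set where all $g_j\geq0$, and $U_S$ the set where all $g_j>0$.

Suppose that $P_1,\ldots,P_m$ have $\nu$ variables and degree at most $e$, and are not all zero. By homogenizing in degree $t$, we regard a polynomial $u$ of degree at most $t$ as a section $u^{[t]}$ of $\OO(t)$ on the complex projective space $\PP^\nu$. Let $\mathfrak a$ be the ideal sheaf generated by the $P_i^{[e]}$. For $c\geq0$, the \textit{multiplier ideal} $\J(\mathfrak a^c)$ consists of the germs $u$ for which
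\[
|u|^2\Big/\Big(\sum_i|P_i^{[e]}|^2\Big)^{c}
\]
is locally integrable, in a local trivialization. It is a coherent ideal sheaf, stable under complex conjugation, and trivial outside the zero set of $\mathfrak a$. We quote Nadel's vanishing theorem and the exactness of the Skoda complex; see \cite{el} or \cite[\S\S9.3, 9.4, 9.6]{laz}.

\begin{theorem}\label{quoted}
\begin{itemize}
\item[(i)] If $t+\nu+1>ce$, then $H^i(\PP^\nu,\J(\mathfrak a^c)(t))=0$ for all $i>0$.
\item[(ii)] The Koszul complex of the $P_i^{[e]}$ restricts to an exact sequence
\[
0\to\mathcal K_m\to\cdots\to\mathcal K_1\to\J(\mathfrak a^m)\to0,\qquad
\mathcal K_j=\Lambda^j\C^m\otimes\J(\mathfrak a^{m-j})(-je).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{div}
Let $\J:=\J(\mathfrak a^m)$ and $t\geq me-\nu$. Then $H^1(\PP^\nu,\J(t))=0$. If $u\in\A_t$ and $u^{[t]}$ is a section of $\J(t)$, then $u\in I_t(P)$.
\end{corollary}
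\begin{proof}
By (i), the sheaves $\J(t)$ and $\mathcal K_j(t)$ have no higher cohomology. By (ii), the map $H^0(\mathcal K_1(t))\to H^0(\J(t))$ is therefore onto. Dehomogenize and take real parts.
\end{proof}

\begin{definition}
A vector $\la\in\R^n$ is \textit{admissible for degree $D$} if $\la_i>D$ for all $i$, and $1,\la_1,\ldots,\la_n$ are linearly independent over $\Q$. Given $\la$ and a sign $\kappa=\pm1$, put $b_i:=1+\kappa X_i^2$. The \textit{twisted gradient} of $h\in\R[X]$ is $\DD h=(\DD_1h,\ldots,\DD_nh)$, where
\[
\DD_ih:=b_i\,\partial_ih-\la_iX_ih .
\]
\end{definition}

We use $\kappa=1$ on $\R^n$ and $\kappa=-1$ on the cube. Where all $b_i$ are positive, the weight $\varrho:=\prod_ib_i^{-\kappa\la_i/2}$ satisfies
\begin{equation}\label{weight}
\partial_i(\varrho h)=\frac{\varrho}{b_i}\,\DD_ih .
\end{equation}

\section{Main results}

\subsection{Nonnegativity on $\R^n$, on the cube and on open sets}\label{main1}

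The zero set of $\DD h$ contains the singular locus of $\{h=0\}$, and it may be large at infinity. The next lemma separates these parts from the remaining zeros, in low degree.

\begin{lemma}\label{key}
Let $h\in\R[X]$ have degree $D\geq1$, let $\la$ be admissible for degree $D$, and let $\kappa=\pm1$. Then $Z:=\{z\in\C^n\mid \DD h(z)=0,\ h(z)\neq0\}$ is finite. There are a finite dimensional $\R$-algebra $B$, a homomorphism $\pi\colon\R[X]\to B$ and subspaces $\NN_t\subset\A_t$ with the following properties.
\begin{itemize}
\item[(i)] $B$ is a product of local algebras, one for each real point and one for each pair of conjugate nonreal points of $Z$. The residues of $\pi(u)$ are the values of $u$ at these points.
\item[(ii)] $\A_j\,\NN_t\subset\NN_{t+j}$ for all $j,t$, and $h^n\in\NN_{n(D+1)}$.
\item[(iii)] $\pi(\NN_{nD})=B$.
\item[(iv)] If $t\geq nD$, $u\in\NN_t$ and $\pi(u)=0$, then $u\in I_t(\DD h)$.
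\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{loj}, $Z$ is finite, and $|h|\leq c\max_i|\DD_ih|$ outside a compact set $C\subset\{h\neq0\}\subset\C^n$. Apply Corollary \ref{div} to $P=\DD h$, with $m=\nu=n$ and $e=D+1$, so that $me-\nu=nD$. The zero set of $\mathfrak a$ is the disjoint union of $Z$ and a closed set $W\subset\PP^n$ which does not meet $C$. Accordingly $\OO/\J$ is the direct sum of a part supported on $Z$ and a part supported on $W$.

Let $B$ be the conjugation invariant part of $\bigoplus_{z\in Z}\OO_z/\J_z$, and let $\pi$ be the natural map. Let $\NN_t$ consist of those $u\in\A_t$ for which $u^{[t]}$ lies in $\J(t)$ at every point of $W$. Then (i) and the first half of (ii) are clear.

Homogenizing the inequality above gives $|h^{[D+1]}|\leq c\max_i|(\DD_ih)^{[D+1]}|$ on $\C^n\setminus C$, and by continuity on $\PP^n\setminus C$. So the integrand which tests whether $(h^{[D+1]})^n$ lies in $\J$ is bounded near $W$. This completes (ii).

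Since $H^1(\J(nD))=0$, every section of $(\OO/\J)(nD)$ comes from a polynomial of degree at most $nD$. Prescribe an element of $B$ on $Z$ and zero on $W$, and take the real part. This gives (iii). Finally, under the hypotheses of (iv), $u^{[t]}$ is a section of $\J(t)$, and Corollary \ref{div} applies.
\end{proof}

In a local factor of $B$, an element whose residue is a nonzero square is itself a square, by the binomial series. In a factor with residue field $\C$ this applies to $-1$, so there every element is a sum of two squares. Hence
\begin{equation}\label{two}
u>0\text{ on }Z\cap\R^n\quad\Longrightarrow\quad\pi(u)\text{ is a sum of two squares in }B.
\end{equation}

\begin{theorem}\label{global}
Let $n\geq2$, let $f\in\R[X]$ have degree $d\geq2$, let $\la$ be admissible for degree $d$, and let $\kappa=1$. Let $k$ be the odd number in $\{n,n+1\}$. The following are equivalent.
\begin{itemize}
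\item[(a)] $f$ is nonnegative on $\R^n$.
\item[(b)] For every $\ep>0$ there are $p_1,p_2\in\A_{nd}$ with $f+\ep-p_1^2-p_2^2\in I_{2nd}(\DD f)$.
\item[(c)] There is $p\in\A_{nd}$ with $f^k-p^2\in I_{2nd}(\DD f)$.
\end{itemize}
The equivalence remains true if arbitrary sums of squares are allowed in {\rm(b)} and {\rm(c)}.
\end{theorem}
\begin{proof}
Suppose that $f$ takes a negative value. As all $\la_i>d$, the function $\varrho f$ tends to $0$ at infinity, so it attains a negative minimum at some $z\in\R^n$. Then $f(z)<0$, and $\DD f(z)=0$ by \eqref{weight}. This excludes (b) and (c), with any number of squares.

Now assume (a), and use Lemma \ref{key} with $h=f$. Since $n(d+1)+d\leq2nd$, both $f^n$ and $f^{n+1}$ lie in $\NN_{2nd}$.

The polynomial $f^k$ has no zero on $Z$ and is positive on $Z\cap\R^n$. So $\pi(f^k)$ is a square, and $\pi(f^k)=\pi(p)^2$ for some $p\in\NN_{nd}$. Part (iv) of the lemma, applied to $f^k-p^2$, gives (c).

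For (b), let $2m$ be the even number in $\{n,n+1\}$. The univariate polynomial $\ep+T+\ep^{1-2m}T^{2m}$ is nonnegative. It therefore equals $\alpha_1(T)^2+\alpha_2(T)^2$ with $\deg\alpha_j\leq m\leq n$. By \eqref{two}, $\pi(f+\ep)=\beta_1^2+\beta_2^2$ with $\beta_j\in B$. Choose $v_j\in\NN_{nd}$ such that
\[
p_j:=\alpha_j(f)+v_j\in\A_{nd}
\]
satisfies $\pi(p_j)=\beta_j$. Then $u:=f+\ep-p_1^2-p_2^2$ has $\pi(u)=0$, and
\[
u=-\ep^{1-2m}f^{2m}-\sum_{j=1}^2v_j\big(2\alpha_j(f)+v_j\big)\in\NN_{2nd}.
\]
So $u\in I_{2nd}(\DD f)$.
\end{proof}

With a sum of squares in place of $p^2$, condition (c) is a single SDP feasibility problem. Its matrix has size $\binom{n+nd}{n}$, which is singly exponential in $n$, and polynomial in $d$ for fixed $n$.

In the setting of \cite{ln} we obtain the following.

\begin{corollary}\label{cube}
Let $n,f,d,\la$ be as in Theorem \ref{global}, and let $\kappa=-1$. Then $f$ is nonnegative on $[-1,1]^n$ if and only if for every $\ep>0$ there are $p_1,p_2,r_1,\ldots,r_n\in\A_{nd}$ with
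\[
f+\ep-p_1^2-p_2^2-\sum_{i=1}^nr_i^2\,(1-X_i^2)\in I_{2nd+2}(\DD f).
\]
\end{corollary}
\begin{proof}
Now $\varrho$ vanishes on the boundary of the cube. If $f$ is negative somewhere on the cube, then $\varrho f$ has a negative minimum at an interior point. Evaluation there excludes the identity for small $\ep$.

Conversely, let $f\geq0$ on the cube. At a real point of $Z$, either $f+\ep>0$ or some $b_i<0$. By Lemma \ref{key}(iii) there are $r_i\in\NN_{nd}$ such that $f+\ep-\sum_ir_i^2b_i$ is positive on $Z\cap\R^n$. Write its image in $B$ as $\beta_1^2+\beta_2^2$, and define $p_1,p_2$ as in the preceding proof. The additional terms $r_i^2b_i$ lie in $\NN_{2nd+2}$, so Lemma \ref{key}(iv) applies again.
\end{proof}

For strict inequalities, neither compactness nor any hypothesis on the moment problem is needed. The next statement characterizes nonnegativity on $K_S$ whenever $U_S$ is dense in $K_S$.

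\begin{corollary}\label{open}
Let $n\geq2$, $S=\{g_1,\ldots,g_s\}$, and let $h:=fg_1\cdots g_s$ have degree $D\geq2$. Let $\la$ be admissible for degree $D$, let $\kappa=1$, and let $2m\in\{n,n+1\}$ be even. Then $f$ is nonnegative on $U_S$ if and only if there are $p_1,p_2,r_1,\ldots,r_s\in\A_{nD}$ with
\[
fh^{2m}-p_1^2-p_2^2-\sum_{j=1}^sr_j^2g_j\in I_{(2n+1)D}(\DD h).
\]
\end{corollary}
\begin{proof}
The function $\varrho h$ is negative on the open set $U_S\cap\{f<0\}$, zero on its boundary, and tends to $0$ at infinity. If this set is nonempty, it therefore contains a zero of $\DD h$, and the identity fails there.

Conversely, let $f\geq0$ on $U_S$. As $h$ has no zero on $Z$, at each real point of $Z$ either $fh^{2m}>0$ or some $g_j<0$. By Lemma \ref{key}(iii) and \eqref{two}, there are $r_j,p_1,p_2\in\NN_{nD}$ such that the displayed polynomial lies in the kernel of $\pi$. All its terms lie in $\NN_{(2n+1)D}$, because $n(D+1)+2D\leq(2n+1)D$. Apply Lemma \ref{key}(iv).
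\end{proof}

\begin{example}
The ordinary gradient cannot replace $\DD f$ in Theorem \ref{global}. The only complex critical point of $f=X^2+(XY-1)^2-\frac12$ is the origin, and it is nondegenerate. So the gradient ideal is $(X,Y)$, and $f$ is congruent to the square $\frac12$ modulo this ideal. Yet $f(t,1/t)\to-\frac12$ as $t\to0$.
\end{example}

Irrational $\la_i$ serve only to have one choice for all polynomials. For a given $h$, the proof of Lemma \ref{loj} shows that linear independence over $\Q$ may be replaced by the condition that $\la$ avoids finitely many affine hyperplanes. In particular, suitable integers $\la_i>D$ will do.

\subsection{Exact optimization on compact basic closed semi-algebraic sets}\label{main2}

The twisted gradient of $f-\gamma$ depends on the constant $\gamma$. So the preceding certificates test one lower bound at a time. They also ignore the points of $K_S$ outside the closure of $U_S$. We now remove both restrictions for compact sets.

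Let $f$ and the elements of $S=\{g_1,\ldots,g_s\}$ have degree at most $d$, where $d\geq2$. Suppose that $g_1=R^2-\sum_iX_i^2$. Let $f^*$ be the minimum of $f$ on $K_S$, with $f^*=+\infty$ if $K_S$ is empty. Introduce slack variables $Y_1,\ldots,Y_s$ and the polynomial
\[
F:=\sum_{j=1}^s(g_j-Y_j^2)^2
\]
in the $N:=n+s$ variables $(X,Y)$. The set $\{F\leq1\}\subset\R^N$ is compact, and $\{F=0\}$ projects onto $K_S$. For $a\in\R^N$ and one more variable $T$, put
\[
P_i:=\partial_iF+T\,\partial_if+T^2a_i\quad(i=1,\ldots,N),\qquad w:=\det(\partial_jP_i)_{i,j=1}^N .
\]
Thus $w$ is the Hessian determinant of $F+Tf$ with respect to $(X,Y)$. It does not depend on $a$, and its degree is at most $\delta:=N(2d-2)$. Consider the program
\begin{equation}\label{sdp}
\gamma^*_a:=\sup\Big\{\gamma\ \Big|\ T^2w^4\,\big(f-\gamma+c\,\Theta_dF-Tq\big)-\sigma\in I_{8\delta+5}(P)\Big\}.
\end{equation}
The unknowns are $\gamma,c\in\R$, a polynomial $q\in\R[X,Y,T]$ of degree at most $4\delta+1$, and an s.o.s.\ $\sigma\in\R[X,Y,T]$ of degree at most $8\delta+4$. The constraint is linear in them, so \eqref{sdp} is an SDP. All degrees in it are at most $16(n+s)d$.

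\begin{theorem}\label{exact}
For every $f$ and $S$ as above, the following hold.
\begin{itemize}
\item[(i)] For all $a$ outside a proper algebraic subset of $\R^N$, every feasible $\gamma$ in \eqref{sdp} satisfies $\gamma\leq f^*$.
\item[(ii)] For all $a\in\R^N$, every $\gamma<f^*$ is feasible, with $\sigma$ a sum of two squares.
\end{itemize}
In particular, $\gamma_a^*=f^*$ for almost every $a$.
\end{theorem}
\begin{proof}
(i) The critical points of the map
\[
\C^N\times\C^*\to\C^N\times\C^*,\qquad(z,\tau)\mapsto\big(-\tau^{-2}(\nabla F(z)+\tau\nabla f(z)),\ \tau\big)
\]
are the zeros of $w$. By Sard's theorem, its critical values form a constructible set of measure zero. So they lie in the zero set of a nonzero polynomial $E(a,\tau)$. Exclude those $a$ for which $E(a,\cdot)$ vanishes identically. For the remaining $a$ and all small $\tau>0$, the equations $P(z,\tau)=0$ imply $w(z,\tau)\neq0$.

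We may assume $K_S\neq\emptyset$. Let $z_\tau$ minimize $F(z)+\tau f(z)+\tau^2\langle a,z\rangle$ on the compact set $\{F\leq1\}$. Comparison with a point where $F=0$ and $f=f^*$ gives
\[
F(z_\tau)+\tau f(z_\tau)\leq\tau f^*+O(\tau^2).
\]
Hence $F(z_\tau)=O(\tau)$ and $f(z_\tau)\leq f^*+O(\tau)$. For small $\tau$ the point $z_\tau$ is therefore interior, so $P(z_\tau,\tau)=0$ and $w(z_\tau,\tau)\neq0$. Evaluate the constraint of \eqref{sdp} at $(z_\tau,\tau)$ and divide by $\tau^2w^4$. This yields $\gamma\leq f(z_\tau)+O(\tau)$. Now let $\tau\to0$.

(ii) Let $\gamma<f^*$. By compactness there is $\eta>0$ such that $f>\gamma$ on $\{F<\eta\}$. Moreover $|f-\gamma|$ is bounded by a multiple of $\Theta_d$. So for large $c$,
\[
G:=f-\gamma+c\,\Theta_dF>0\quad\text{on }\R^N.
\]

Let $V\subset\C^{N+1}$ be the zero set of $P$, and let $\Gamma$ be the closure of $V\setminus\{Tw=0\}$. This is a curve, possibly reducible or empty, and it is stable under conjugation. Let $M$ be the normalization of its projective closure, and let $H$ be the pullback of $\OO(1)$ to $M$. We apply Lemmas \ref{jac} and \ref{curve} with $e=2d-1$.

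The section $Tw$ of $H^{\delta+1}$ vanishes identically on no component of $M$. Let $\Sigma$ be its divisor of zeros, including those at infinity, and put $k:=2\delta+1$. As $\deg G\leq4d\leq2k$, we may regard $G$ as a section of $H^{2k}$.

At each point of $\Sigma$, the germ of $G$ is a sum of two squares of germs of sections of $H^k$, and these germs can be chosen compatibly with conjugation. Indeed, at a point fixed by conjugation, take a real local coordinate and a real local frame of $H$. The nearby fixed points map to $\R^{N+1}$, where $G>0$. So the local power series of $G$ has even order and positive leading coefficient, and it is the square of a real series. At a pair of conjugate points, use $G=(\frac{G+1}2)^2+(\sqrt{-1}\,\frac{G-1}2)^2$ in a local frame at one point, and conjugate at the other.

By Lemma \ref{curve}(ii), $H^1(M,H^k(-\Sigma))=H^1(M,H^\delta)=0$. So these germs can be interpolated modulo $\Sigma$ by global sections $\ph_1,\ph_2$ of $H^k$. Averaging with their conjugates, we may take them real. Then
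\[
G-\ph_1^2-\ph_2^2=Tw\,\psi
\]
for a real section $\psi$ of $H^{2k-\delta-1}$.

The functions $\ph_j$ and $\psi$ need not be polynomials on $\Gamma$. But by Lemma \ref{curve}(i) there are polynomials $p_j$ of degree at most $3\delta+1$, and $q$ of degree at most $4\delta+1$, such that $p_j=w\ph_j$ and $q=w\psi$ on the curve. We may take them real. The polynomial
\[
u:=w^2(G-Tq)-p_1^2-p_2^2
\]
has degree at most $6\delta+2$ and vanishes on $\Gamma$. So $Twu$ vanishes on all of $V$, and Lemma \ref{jac} gives $Tw^2u\in I_{8\delta+4}(P)$. Multiplying by $T$, we obtain
\[
T^2w^4(G-Tq)-(Twp_1)^2-(Twp_2)^2\in I_{8\delta+5}(P).\qedhere
\]
\end{proof}

For $a$ as in (i), it follows that $f$ is nonnegative on $K_S$ if and only if $\gamma=-\ep$ is feasible in \eqref{sdp} for every $\ep>0$. Once more the degree is independent of $\ep$, and also of the coefficients of $f$ and of the constraints.

\subsection{The degree of the certificates}\label{main3}

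We show that Theorem \ref{global}(b) cannot be improved by more than a constant factor.

\begin{theorem}\label{lower}
Let $n\geq3$ be odd, let $d=8l$ with $l\geq1$, let $\kappa=1$ and $\la\in\R^n$. There is a polynomial $f$ of degree $d$, positive on $\R^n$, with the following property. If $f+\frac14$ is congruent to $\sum_jp_j^2$ modulo the ideal generated by $\DD f$, then some $p_j$ has degree at least $(n+1)d/16$.
\end{theorem}
\begin{proof}
By Grigoriev \cite{gri} and Laurent \cite{lau}, there is a linear form $L$ on the functions of $U\in\{\pm1\}^n$ such that
\[
L(1)=1,\qquad L\Big(\big(\textstyle\sum_iU_i\big)^2\Big)=0,\qquad L(p^2)\geq0\ \text{ whenever }\deg p\leq\frac{n-1}2 .
\]
Let $E:=\{1,\ldots,2l\}$ and $v(T):=\prod_{j\in E}(T-j)$. Choose univariate polynomials $u,\beta,\alpha_i$ of degree less than $2l$ such that, for $j\in E$,
\[
u(j)=\operatorname{sign}v'(j),\qquad\beta(j)=\frac1{v'(j)},\qquad\alpha_i(j)=\frac{\la_ij}{(1+j^2)v'(j)}.
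\]
Put $G:=\big(\sum_iu(X_i)\big)^2-\frac12$. As $n$ is odd, $G\geq\frac12$ on $E^n$. Let
\[
f:=G+\sum_iv(X_i)\big(\alpha_i(X_i)G-\beta(X_i)\partial_iG\big)+c\sum_iv(X_i)^4 .
\]
The first two summands together have degree less than $8l$ and are positive on $E^n$. Hence $f$ has degree $d$, and it is positive for large $c$. By construction, $f=G$ and $\DD f=0$ on $E^n$.

Suppose that $G+\frac14=\sum_jp_j^2$ on $E^n$, with all $\deg p_j<l(n+1)/2=(n+1)d/16$. The two sets $E_\pm:=\{j\in E\mid u(j)=\pm1\}$ have $l$ points each. By Lagrange interpolation, $\sum_{j\in E}r(j)/v'(j)=0$ if $\deg r\leq2l-2$. So the weights $1/|v'(j)|$ on $E_+$ and on $E_-$ define the same inner product on the polynomials of degree less than $l$. Let $\ph_0,\ldots,\ph_{l-1}$ be an orthonormal basis for it.

Every function on $E$ is a linear combination of the $\ph_k$ and the $u\ph_k$. A monomial of $p_j$ has at most $(n-1)/2$ exponents that are at least $l$. Therefore, on $E^n$,
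\[
p_j(x)=\sum_{k\in\{0,\ldots,l-1\}^n}p_{jk}\big(u(x_1),\ldots,u(x_n)\big)\prod_i\ph_{k_i}(x_i),\qquad\deg p_{jk}\leq\frac{n-1}2 .
\]
Fix $U\in\{\pm1\}^n$. Sum the identity $G+\frac14=\sum_jp_j^2$ over the points with $u(x_i)=U_i$ for all $i$, using the weights $\prod_i|v'(x_i)|^{-1}$. We find that a fixed positive multiple of $(\sum_iU_i)^2-\frac14$ equals $\sum_{j,k}p_{jk}(U)^2$. Applying $L$ gives a contradiction.
\end{proof}

\section{Appendix}\label{appendix}

The first lemma is the reason for twisting the gradient.

\begin{lemma}\label{loj}
Let $h\neq0$ and $\kappa=\pm1$, and let $1,\la_1,\ldots,\la_n$ be linearly independent over $\Q$. Let $U:=\{hb_1\cdots b_n\neq0\}\subset\C^n$. There are a compact set $C\subset U$ and a constant $c$ such that
\[
|h|\leq c\,\max_i|\DD_ih|\quad\text{on }\C^n\setminus C.
\]
Moreover $Z=\{\DD h=0,\ h\neq0\}$ is finite.
\end{lemma}
\begin{proof}
On $U$ consider the one-form
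\begin{equation}\label{omega}
\omega:=\frac{dh}h-\frac\kappa2\sum_i\la_i\frac{db_i}{b_i}=\sum_i\frac{\DD_ih}h\,\frac{dX_i}{b_i}.
\end{equation}
If $\zeta^2=-\kappa$, then $dX_i/b_i$ is a constant multiple of the logarithmic differential of $(X_i-\zeta)/(X_i+\zeta)$, which is a unit on $U$.

By Hironaka's theorem, $U$ is the complement of a simple normal crossing divisor in a smooth projective variety. Fix a point $y$ of this divisor and a component $E$ through $y$. Take local coordinates $s_1,\ldots,s_n$ centred at $y$, in which the divisor is a union of coordinate hyperplanes and $E=\{s_1=0\}$. Let $\xi:=s_1\partial/\partial s_1$. Near $y$, a unit $u$ on $U$ is a Laurent monomial times an invertible holomorphic function. So $\xi(u)/u$ is holomorphic near $y$, with value $\ord_Eu$ at $y$. Thus the functions $\xi(X_i)/b_i$ are bounded near $y$, and $\omega(\xi)$ is holomorphic, with value
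\[
\ord_Eh-\frac\kappa2\sum_i\la_i\ord_Eb_i
\]
at $y$.

This value is not zero. Otherwise all the orders in it would vanish, by linear independence. Then $X_i$, $1/b_i$ and $1/h$ would be bounded near a general point of $E$. So the nearby points of $U$ would stay in a compact subset of $U$, which is absurd.

Evaluating \eqref{omega} on $\xi$, we see that $\max_i|\DD_ih/h|$ is bounded below by a positive constant on the points of $U$ near $y$. Finitely many such neighbourhoods cover the divisor, and their complement $C$ is a compact subset of $U$. The inequality holds on $U\setminus C$, and by continuity on $\C^n\setminus C$.

It follows that $Z\subset C$. So $Z$ is a compact algebraic subset of the affine variety $U$, and hence finite.
\end{proof}

In the remaining two lemmas, $P_1,\ldots,P_N$ are real polynomials of degree at most $e$ in $z=(z_1,\ldots,z_{N+1})$, not all zero. Their complex zero set is $V$, and
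\[
w:=\det(\partial_jP_i)_{i,j=1}^N,\qquad\delta:=N(e-1).
\]

\begin{lemma}\label{jac}
If $u\in\A_k$ vanishes on $V$, then $wu\in I_{k+\delta+1}(P)$.
\end{lemma}
\begin{proof}
We work with the homogenizations $\hat P=(P_i^{[e]})_i$, $\hat w=w^{[\delta]}$ and $\hat u=u^{[k+1]}$, as polynomials in $(z_0,z)\in\C^{N+2}$. Since $\hat u$ is divisible by $z_0$, it vanishes wherever $\hat P$ does. By the Nullstellensatz there is $\theta>0$ such that $|\hat u|=O(|\hat P|^\theta)$ on bounded sets.

For fixed $z_0$ and $z_{N+1}$, the map $(z_1,\ldots,z_N)\mapsto\hat P$ has real Jacobian $|\hat w|^2$. By B\'ezout's theorem, each of its fibres has at most $e^N$ points with $\hat w\neq0$. So for a bounded set $\Omega\subset\C^{N+2}$, the integral of $|\hat w|^2|\hat P|^{2\theta-2N}$ over each slice of $\Omega$ is at most
\[
e^N\int_{\zeta\in\C^N,\ |\zeta|\leq\sup_\Omega|\hat P|}|\zeta|^{2\theta-2N}<\infty .
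\]
By Fubini's theorem, $|\hat w\hat u|^2/|\hat P|^{2N}$ is locally integrable on $\C^{N+2}$. By homogeneity, $\hat w\hat u$ is then a section of $\J(\mathfrak a^N)(k+\delta+1)$ on $\PP^{N+1}$. Corollary \ref{div} applies, because $Ne-(N+1)=\delta-1$.
\end{proof}

At a point where $w\neq0$, the set $V$ is a smooth curve. Let $\Gamma$ be a union of irreducible components of $V$, on none of which $w$ vanishes identically. Let $M$ be the normalization of the projective closure of $\Gamma$, let $M_0\subset M$ be the part lying over $\Gamma$, and let $H$ be the pullback of $\OO(1)$. The sections of $H^k$ are the holomorphic functions on $M_0$ which are $O(|z|^k)$ at infinity.

\begin{lemma}\label{curve}
\begin{itemize}
\item[(i)] If $\ph$ is a section of $H^k$, $k\geq0$, then $w\ph$ is the pullback of a polynomial of degree at most $k+\delta$.
\item[(ii)] $H^1(M,H^\delta)=0$.
\end{itemize}
\end{lemma}
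\begin{proof}
Write $P_i(z)-P_i(z')=\sum_jm_{ij}(z,z')(z_j-z_j')$ with $\deg m_{ij}\leq e-1$. For a linear form $\ell$, append its row of coefficients to the matrix $(m_{ij})$, and let $\Delta_\ell(z,z')$ be the determinant. It has total degree at most $\delta$, and
\begin{equation}\label{bez}
\Delta_\ell(z,z')=0\quad\text{if }z,z'\in V,\ z\neq z',\ \ell(z)=\ell(z'),
\end{equation}
because $z-z'$ then lies in the kernel of the matrix. The polynomial $w_\ell(z):=\Delta_\ell(z,z)$ is the Jacobian determinant of $(P,\ell)$. It is linear in $\ell$, and it equals $w$ for $\ell=z_{N+1}$.

A general $\ell$ vanishes at no point at infinity of $\Gamma$, and $w_\ell$ vanishes identically on no component of $\Gamma$. For such $\ell$ we have $|z|=O(1+|\ell(z)|)$ on $\Gamma$, and $\ell\colon M_0\to\C$ is a finite map.

(i) Write $z(y)\in\Gamma$ for the image of $y\in M_0$. Counting points with multiplicity, put
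\[
Q(z,\tau):=\sum_{y\in M_0,\ \ell(z(y))=\tau}\ph(y)\,\Delta_\ell(z,z(y)).
\]
The coefficient of $z^\alpha$ in $Q$ is an entire function of $\tau$ which is $O(|\tau|^{k+\delta-|\alpha|})$. So $Q$ is a polynomial of total degree at most $k+\delta$. By \eqref{bez}, $Q(z,\ell(z))=w_\ell\,\ph$ at a general point of $M_0$, hence everywhere on $M_0$. General linear forms span the space of all linear forms, so the claim follows by linearity.

(ii) Let $y\in M_0$, and choose a local coordinate $s$ at $y$ in which $\ell$ is a constant plus $s^m$. The map $M_0\to\Gamma$ is generically injective. So by \eqref{bez}, the function $\Delta_\ell(z(s),z(s'))$ vanishes on the $m-1$ lines $s'=\zeta s$ with $\zeta^m=1$, $\zeta\neq1$. Setting $s'=s$, we get
\[
\ord_yw_\ell\geq m-1=\ord_y d\ell .
\]
Consider a component of $M$ of genus $g$, on which $H$ has degree $\mu$. There $w_\ell$ has at most $\delta\mu$ zeros. The form $d\ell$ has a pole at each point at infinity, and there is at least one such point. Hence $2g-2<\delta\mu$, and Serre duality gives the claim.
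\end{proof}

\end{document}
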